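# Parametric Instability of Magnetic Fields in Eccentric Binary Neutron Star Mergers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Close encounters in eccentric binary neutron stars leave the stars ringing in their $f$-modes. General-relativistic magneto-hydrodynamic simulations of such systems found no relevant growth of the magnetic field before the merger. In this article, we show analytically that the encounters do trigger a magneto-hydrodynamic instability, at wavelengths that these simulations do not resolve. For weak fields, we reduce the equations along a fluid worldline to a Dirac-type system for Alfvén waves whose potential is the tidal strain rate. The reduction holds in a dynamical spacetime, for barotropic and for stratified matter.

For arbitrary orbits, we derive an exact sum rule as well as upper and lower bounds for the amplification. A ringing $f$-mode amplifies Alfvén waves at half its frequency. The growth rate equals the strain rate, does not depend on the field strength, and attains the upper bound. The instability persists when successive encounters are out of phase. For mode energies of $10^{50}$–$10^{51}$ erg, we estimate that the wave energy grows by a factor of $10^2$–$10^7$ in 10 ms unless it saturates earlier, compared with a factor of order unity in a quasi-circular inspiral. The resonant wavelength is at most about 100 m for a field of $10^{15}$ G.

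## I. Introduction

Magnetic fields govern the angular momentum transport and the outflows that follow a binary neutron star (BNS) merger. Their growth is mostly attributed to the Kelvin–Helmholtz instability at contact and to the subsequent dynamo, e.g., [1–3]. Until contact, the stars are usually assumed to carry their fields passively. Binaries formed by dynamical capture could be an exception. They can remain highly eccentric, and each periastron passage then excites $f$-mode oscillations [4–6] with energies of up to $\sim10^{51}$ erg [6]. Radice et al. [7] suggested that these passages might set off magneto-hydrodynamic instabilities while the stars are still apart.

Neuweiler, Dietrich, and Brügmann [8] tested this idea with general-relativistic magneto-hydrodynamics (GRMHD) simulations for three eccentricities, using poloidal fields of about $10^{15}$ G and grid spacings down to 115 m. The field rearranged itself, as it does more slowly in an isolated star, but the magnetic energy inside the stars changed by only about 30%. They concluded that eccentric and quasi-circular inspirals are alike in this respect. Other proposals for pre-merger amplification rely on differential rotation produced by resonant $g$-modes [9–11].

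A more direct route is known from Newtonian magneto-hydrodynamics. Compressive oscillations amplify Alfvén waves of half their frequency [12], which has been applied to radially pulsating stars in binaries [13]. Magnetized elliptical flows are also unstable [14], and with background rotation they possess a horizontal mode related to the magneto-rotational instability [15, 16]. However, these analyses assume steady or periodic forcing. The tide of an eccentric inspiral is neither, and one encounter can cancel the oscillation left by another [6, 8]. In addition, a neutron star is relativistic, compressible, and stratified.

In this work, we treat the problem in full general relativity and for an arbitrary tidal history. We combine the short-wavelength method of local stability theory [17] with the trace-formula technique developed for the Zakharov–Shabat problem [18, 19]. To our knowledge, the relativistic reduction, the resulting sum rule and bounds for the magnetic amplification, and the instability of eccentric BNS systems are new. They answer the question of Ref. [7] in the affirmative and explain why Ref. [8] saw no such growth.

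Section II derives the wave equations. In Sec. III, we analyze arbitrary orbits, specialize to $f$-mode oscillations, and compare with the published simulations. Section IV summarizes the results. We use the signature $(-,+,+,+)$ and set $G=c=1$, except in numerical estimates. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm.

## II. Setup and Methods

### A. Background Flow

The fluid has four-velocity $u^\mu$, rest-mass density $\rho$, pressure $p(\rho,Y)$, specific enthalpy $h$, enthalpy density $w=\rho h$, and sound speed $c_s$. The advected label $Y$ describes the composition or entropy and is absent for barotropic matter. We normalize the comoving magnetic field $b^\mu$ such that its pressure is $b^2/2$. With $P^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$ and $a^\mu=u^\nu\nabla_\nu u^\mu$, the equations of ideal GRMHD are

$$\nabla_\mu(\rho u^\mu)=0,\qquad u^\mu\nabla_\mu Y=0, \tag{1}$$

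$$(w+b^2)a^\mu+P^{\mu\nu}\nabla_\nu\left(p+\tfrac12b^2\right)=P^\mu{}_\nu\nabla_\alpha(b^\alpha b^\nu), \tag{2}$$

$$\nabla_\mu(u^\mu b^\nu-b^\mu u^\nu)=0. \tag{3}$$

As background, we take any unmagnetized solution of the Einstein–Euler equations that is smooth near the fluid element considered. The orbit, the mass ratio, and the size of the tide are arbitrary. A dot denotes the derivative with respect to proper time $\tau$, followed for vectors by the projection $P$. For spatial vectors $X$ we write $LX=X^\nu\nabla_\nu u$, and $\theta=\operatorname{tr}L$ is the expansion. Then

$$\dot\rho=-\theta\rho,\qquad \dot h=-c_s^2\theta h,\qquad \dot p=-c_s^2\theta w. \tag{4}$$

Let $S$ be a phase that is constant along the flow. Its gradient $k_\mu=\nabla_\mu S$ is spatial and obeys $\dot k=-L^Tk$. For barotropic matter, $S$ is otherwise arbitrary. For stratified matter, we choose $S$ to be a function of $Y$. We introduce orthonormal vectors $e_1,e_2$ perpendicular to $u$ and $k$, transported such that $e_i\cdot\dot e_j=0$, and set $L_{ij}=e_i\cdot Le_j$.

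As in Ref. [8], the stars are initially irrotational. This makes $L_{ij}$ symmetric at all times. To see this, consider the two-form $\varpi=d(hu)$. With $dh=dp/\rho+\mu\,dY$, the Euler equation reads $\iota_u\varpi=\mu\,dY$, so that $\mathcal L_u\varpi=d\mu\wedge dY$. In the barotropic case, $\varpi$ therefore remains zero. In the stratified case, $\mathcal L_u(\varpi\wedge dY)=0$ and $\varpi\wedge dY$ remains zero, which is Ertel's theorem. Evaluating this three-form on $(e_1,e_2,k)$ gives $\varpi(e_1,e_2)=0$. Since $\varpi(e_1,e_2)=h(L_{21}-L_{12})$, the symmetry follows in both cases.

### B. Dynamical Evolution

The Alfvén speed in a neutron star is small, $v_A\sim3\times10^{-4}$ at $10^{15}$ G. Alfvén waves that oscillate on the tidal time scale are consequently short. We therefore let the field strength and the wavelength tend to zero together, at fixed duration. With a small parameter $\delta$ and the fast phase $\vartheta=S/\delta$, we write

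$$\begin{aligned}
u&=\bar u+\delta\,v(x,\vartheta)+O(\delta^2),\\
b&=\delta\,[\bar b(x)+\beta(x,\vartheta)]+O(\delta^2),\\
p+\tfrac12b^2&=\bar p+\delta^2\,\Pi(x,\vartheta)+O(\delta^3).
\end{aligned}\tag{5}$$

Here $v$ and $\beta$ are spatial, periodic in $\vartheta$, and of zero mean. We do not assume that $\beta$ is small compared with $\bar b$. Scalars without a bar now refer to the background.

The metric perturbation does not enter at the order we need. The oscillating part of the stress-energy tensor is $O(\delta)$ and has the spacelike wave vector $k/\delta$. It sources an $O(\delta^3)$ change of the metric and an $O(\delta^2)$ change of the connection. The slowly varying correction is $O(\delta^2)$ as well.

At order $\delta^0$, the continuity equation and the time component of Eq. (3) give

$$k\cdot v=0,\qquad k\cdot\beta=0. \tag{6}$$

At the next order, these two equations only fix the longitudinal parts of the $O(\delta^2)$ corrections. In the stratified case, Eq. (6) implies $v\cdot\nabla Y=0$. The wave then leaves $Y$ and $\rho$ unchanged at order $\delta$ and feels no buoyancy.

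At order $\delta$, all terms quadratic in the wave contain $k\cdot v$ or $k\cdot\beta$ and vanish. The spatial parts of Eqs. (2) and (3) become

$$w(\dot v+Lv)+\dot p\,v+k\,\partial_\vartheta\Pi=(k\cdot\bar b)\,\partial_\vartheta\beta, \tag{7}$$

$$\dot\beta=(L-\theta)\beta+(k\cdot\bar b)\,\partial_\vartheta v,\qquad \dot{\bar b}=(L-\theta)\bar b. \tag{8}$$

The term $\dot p\,v$ comes from the perturbation of $P^{\mu\nu}$. The last equation, together with $\dot k=-L^Tk$, shows that $k\cdot\bar b\propto\rho$ along each worldline.

The component of Eq. (7) along $k$ determines $\Pi$. We project the remaining equations onto $e_i$, noting that $\dot e_i$ is parallel to $k$. With

$$V_i=\left(\frac{h^3}{\rho}\right)^{1/4}v_i,\qquad W_i=\left(\frac{h^3}{\rho}\right)^{1/4}\frac{\beta_i}{\sqrt w},\qquad \Lambda=\frac{k\cdot\bar b}{\sqrt w},$$

Eq. (4) gives

$$\dot V=-\mathcal DV+\Lambda\,\partial_\vartheta W,\qquad \dot W=\mathcal DW+\Lambda\,\partial_\vartheta V, \tag{9}$$

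where

$$\mathcal D_{ij}=L_{ij}-\tfrac14(1+c_s^2)\,\theta\,\delta_{ij}. \tag{10}$$

The local Alfvén frequency varies as $\Lambda=\lambda\chi$. Here $\lambda$ is its initial value and $\chi=(\rho h_0/\rho_0h)^{1/2}$, with the subscript 0 marking initial values. We define a time $t$ by $dt=\chi\,d\tau$ and set $D=\mathcal D/\chi$. For the Elsässer amplitudes, $V\pm W=\operatorname{Re}(Z^\pm e^{i\vartheta})$, we obtain

$$\frac{d}{dt}\begin{pmatrix}Z^+\\Z^-\end{pmatrix}=\begin{pmatrix}i\lambda&-D(t)\\-D(t)&-i\lambda\end{pmatrix}\begin{pmatrix}Z^+\\Z^-\end{pmatrix}. \tag{11}$$

This is a matrix Zakharov–Shabat system with a real symmetric $2\times2$ potential. It resembles the equations for Alfvén wave reflection in the solar wind [20]. The potential depends only on the unmagnetized flow and on the direction of $k$. The strength and geometry of the field enter only through $\lambda$, and rescaling $S$ gives $\lambda$ any desired value as long as $k\cdot\bar b\neq0$. For barotropic matter, this covers every nonzero field. For stratified matter, it covers every field that crosses the surfaces of constant $Y$.

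Equation (11) holds at leading order in $\delta$, as is usual in a local stability analysis. For Newtonian incompressible flows with uniform velocity gradient and field, such plane waves are exact solutions [21].

### C. Measure of the Amplification

The phase-averaged energy density of the wave is $|Z^+|^2+|Z^-|^2$ times a function of the local thermodynamic state. We use the growth of this sum over an interval $0\le t\le T$ to measure the amplification.

For real $\lambda$, Eq. (11) conserves the cross helicity $|Z^+|^2-|Z^-|^2$. Its transfer matrix thus belongs to $U(2,2)$ and has singular values $e^{\pm r_1},e^{\pm r_2}$ with $r_1\ge r_2\ge0$. Its upper left block $A$ has singular values $\cosh r_1,\cosh r_2$. The largest energy gain at frequency $\lambda$ is $e^{2r_1}$. We also define

$$U(\lambda)=\ln|\det A|=\ln\cosh r_1+\ln\cosh r_2. \tag{12}$$

Complex conjugation of Eq. (11) shows that $U$ is even in $\lambda$.

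## III. Results

### A. Arbitrary Orbits

The results of this subsection are exact consequences of Eq. (11) for any bounded $D(t)$. We write $s_*=\sup_t\|D(t)\|$ for the largest strain rate.

#### 1. Upper Bound and Sum Rule

For real $\lambda$, we have

$$\frac{d}{dt}\left(|Z^+|^2+|Z^-|^2\right)=-4\operatorname{Re}\left(Z^{+\dagger}DZ^-\right)\le2\|D\|\left(|Z^+|^2+|Z^-|^2\right),$$

and therefore

$$r_1(\lambda)\le\int_0^T\|D\|\,dt. \tag{13}$$

One might expect an oscillating tide to stay far below this bound, since each stretching is followed by a compression. However, the gain satisfies the sum rule

$$\int_0^\infty\left(\ln\cosh r_1+\ln\cosh r_2\right)d\lambda=\frac\pi4\int_0^T\operatorname{tr}D^2\,dt. \tag{14}$$

To derive it, we continue to $\lambda=\lambda_0-iy$ with $y\ge0$. Let $(A,C)$ be the matrix solution of Eq. (11) with $A(0)=1$ and $C(0)=0$. The matrix $H=A^\dagger A-C^\dagger C$ obeys

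$$\frac{dH}{dt}=2y\,(A^\dagger A+C^\dagger C), \tag{15}$$

so $H\ge1$. Hence $A$ is invertible, and $R=CA^{-1}$ satisfies $\|R\|<1$. From Eq. (11),

$$\frac{dR}{dt}=-2i\lambda R-D+RDR,\qquad \frac{d}{dt}\ln\det A=2i\lambda-\operatorname{tr}(DR). \tag{16}$$

It follows that

$$U(\lambda)\equiv\ln|\det A(T)|-2yT=-\operatorname{Re}\int_0^T\operatorname{tr}(DR)\,dt \tag{17}$$

extends Eq. (12) to a bounded harmonic function in the lower half-plane that is continuous up to the real axis. It is therefore the Poisson integral of its boundary values,

$$U(\lambda_0-iy)=\frac1\pi\int_{-\infty}^{\infty}\frac{y\,U(\lambda)}{(\lambda-\lambda_0)^2+y^2}\,d\lambda. \tag{18}$$

With $K(t)=e^{-2i\lambda t}$ and $*$ denoting convolution over $[0,t]$, the first of Eqs. (16) reads

$$R=-K*D+K*(RDR). \tag{19}$$

Since $\int_0^\infty|K|\,dt=1/(2y)$, this gives $\|R\|\le s_*/y$. For $\lambda=-iy$ and $y\to\infty$, the second term is thus $O(y^{-3})$, while $2yK*D\to D$ in $L^2$. Equation (17) yields $yU(-iy)\to\frac12\int\operatorname{tr}D^2\,dt$. On the other hand, $U\ge0$ on the real axis, so Eq. (18) and monotone convergence give $yU(-iy)\to\pi^{-1}\int U\,d\lambda$. Because $U$ is even, this proves Eq. (14).

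The right-hand side of Eq. (14) never decreases. A later encounter can stop the stellar oscillation or move the gain to other frequencies, but it cannot reduce the frequency-integrated logarithmic gain.

#### 2. Lower Bound

The sum rule would still allow a small gain spread over many frequencies. To control the peak, we filter the strain rate around an arbitrary frequency $\omega$,

$$F(t)=s_*\int_0^te^{-(s_*+i\omega)(t-t')}D(t')\,dt'. \tag{20}$$

For every orbit, the most strongly amplified wave then satisfies

$$\frac1{8s_*}\int_0^T\|F\|_F^2\,dt\;\le\;\sup_\lambda r_1\;\le\;\int_0^T\|D\|\,dt. \tag{21}$$

For the proof, we write $H=A^\dagger(1-R^\dagger R)A$. Equation (15) gives

$$\frac{d}{dt}\ln\det H=2y\operatorname{tr}\left[(1-R^\dagger R)^{-1}(1+R^\dagger R)\right]\ge4y\left(1+\|R\|_F^2\right).$$

Together with $\det H\le|\det A|^2$, this implies

$$U(\lambda_0-iy)\ge2y\int_0^T\|R\|_F^2\,dt. \tag{22}$$

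We now choose $2\lambda_0=\omega$ and $2y=s_*$, so that $K*D=F/s_*$. Let $\|\cdot\|_2$ be the $L^2$ norm in time of the Frobenius norm. Young's inequality and $\|RDR\|_F\le s_*\|R\|_F$ give $\|K*(RDR)\|_2\le\|R\|_2$. Equation (19) then shows $\|F\|_2\le2s_*\|R\|_2$, and Eq. (22) becomes

$$U(\lambda_0-iy)\ge\frac{\|F\|_2^2}{4s_*}.$$

By Eq. (18), the left-hand side is at most the supremum of $U$ on the real axis, where $U\le2r_1$. This proves the lower bound in Eq. (21). The upper bound is Eq. (13).

### B. $f$-mode Oscillations

#### 1. Growth After a Single Encounter

A close encounter mainly excites the prograde $l=m=2$ $f$-mode. We consider a fluid element on the axis through the star that is normal to the orbital plane, and take $k$ along this axis. This choice is also allowed in a stratified star, away from the exact center. The field must have a component along the axis, as it does in Ref. [8].

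On the axis, an $m=2$ perturbation of a scalar vanishes. To first order in the mode amplitude, we thus have $\theta=0$ and $t=\tau$. Rotational symmetry fixes the transverse strain rate to be

$$D=s\begin{pmatrix}\cos(\omega t+\phi)&\sin(\omega t+\phi)\\ \sin(\omega t+\phi)&-\cos(\omega t+\phi)\end{pmatrix}. \tag{23}$$

Here $\omega$ is the mode frequency in proper time and $s=\epsilon\omega$, where $\epsilon$ is the local principal strain. In terms of

$$z_+=e^{-i\omega t/2}(Z^+_1+iZ^+_2),\qquad z_-=e^{i\omega t/2}(Z^-_1-iZ^-_2),$$

Eq. (11) becomes

$$\frac{dz_+}{dt}=i\Delta z_+-se^{i\phi}z_-,\qquad \frac{dz_-}{dt}=-i\Delta z_--se^{-i\phi}z_+, \tag{24}$$

with the detuning $\Delta=\lambda-\omega/2$. The opposite circular polarizations form a second pair with detuning $\lambda+\omega/2$.

For constant $s$ and $\phi$, the coefficient matrix $\mathsf M$ of Eq. (24) satisfies $\mathsf M^2=\gamma^2$ with $\gamma^2=s^2-\Delta^2$. The transfer matrix is $\cosh\gamma T+\mathsf M\sinh(\gamma T)/\gamma$, and the gain of the pair follows from

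$$\sinh r=s\left|\frac{\sinh\gamma T}{\gamma}\right|. \tag{25}$$

In the Newtonian incompressible limit, this is the horizontal mode of Refs. [15, 16] at zero absolute vorticity. Waves with $|\Delta|<s$ grow exponentially. At resonance, $z_+=-e^{i\phi}z_-\propto\exp\int s\,dt$ solves Eq. (24) even if $s$ varies, for instance through gravitational-wave damping. Hence

$$r_1(\omega/2)=\int_0^Ts\,dt. \tag{26}$$

The growth rate $s=\epsilon\omega$ is linear in the mode amplitude and independent of the field strength. Since $\|D\|=s$, it attains the bound (13), which is therefore sharp.

For this solution $Z^{+\dagger}Z^-=0$, so the kinetic and magnetic energies of the wave are equal. Both grow by $e^{2r_1}$. Because the reduction did not require $|\beta|\ll|\bar b|$, a coherent wave can in the limit $\delta\to0$ also come to dominate the total magnetic energy density.

Away from resonance, for $|\Delta|>s$, Eq. (25) instead gives a bound that holds for all times,

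$$e^{2r}\le\frac{|\Delta|+s}{|\Delta|-s}. \tag{27}$$

#### 2. Repeated Encounters

Each further passage changes the amplitude and phase of the mode, which could spoil the resonance. We first treat the passages as impulsive. Let $[0,T]$ consist of $N$ intervals of length $T_n$, on which Eq. (23) holds with constant amplitudes $s_n\le s_*$ and arbitrary phases $\phi_n$. Then

$$\sum_ns_nT_n-N\ln\left[2e\left(1+\frac{s_*T}{N}\right)\right]\le\sup_\lambda r_1\le\sum_ns_nT_n. \tag{28}$$

Thus, even the least favorable phases cost only a logarithm per encounter.

To show this, we solve Eq. (24) with $z_+(0)=1$ and $z_-(0)=0$. The argument of Eqs. (15)–(18) applies to this pair alone. It gives $|z_-|<|z_+|$ and $\ln|z_+(T)|-yT\le\sup_\lambda r_1$ at $\Delta=-iy$. With $\kappa_n=(s_n^2+y^2)^{1/2}$, the $n$th interval multiplies $z_+$ by

$$\cosh\kappa_nT_n+\frac{y-s_ne^{i\phi_n}z_-/z_+}{\kappa_n}\sinh\kappa_nT_n,$$

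where $z_-/z_+$ is taken at the start of the interval. The real part of this factor is at least

$$\cosh\kappa_nT_n+\frac{y-s_n}{\kappa_n}\sinh\kappa_nT_n\ge\frac{\kappa_n+y-s_n}{2\kappa_n}\,e^{\kappa_nT_n}\ge\frac{y}{2\kappa_n}\,e^{\kappa_nT_n}.$$

Multiplying these factors, choosing $y=N/T$, and using $s_n\le\kappa_n\le y+s_*$ gives the lower bound. The upper bound is Eq. (13).

Real passages have a finite duration and also excite the $m=0$ and $m=-2$ modes. This case is covered by Eq. (21). During ringing, the filter (20) retains the $e^{-i\omega t}$ part of $D$, up to transients of duration $1/s_*$ and corrections of relative order $s_*/\omega$. The $m=2$ contribution to that part has Frobenius norm $s$. The $m=0$ and $m=-2$ contributions are orthogonal to it and can only increase $\|F\|_F$. Each ringing interval with $s_*T_n\gg1$ therefore adds at least about $s_n^2T_n/(8s_*)$ to the lower bound, whatever happens during the passages.

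### C. Application to Binary Neutron Stars

The numbers in this subsection are order-of-magnitude estimates. They use Newtonian stellar structure and a uniform strain inside the star.

#### 1. Eccentric and Quasi-Circular Orbits

The flow (23) has kinetic energy $Is^2/2$, where $I$ is the moment of inertia. The mode energy $E_f$ is twice as large, so that

$$s\simeq\sqrt{E_f/I}. \tag{29}$$

Table I lists the resulting gain over 10 ms, which is roughly the time between encounters in Ref. [8].

**Table I.** Estimates for $I=1.4\times10^{45}\,\mathrm{g\,cm^2}$ and an $f$-mode frequency of 1.76 kHz. The fourth column is the resonant energy gain after 10 ms in the absence of saturation, from Eq. (26). The last column is the bound (27) for waves at least ten times longer than the resonant ones.

| $E_f$ [erg] | $s$ [s$^{-1}$] | $\epsilon$ | resonant gain | long-wave gain |
|---|---|---|---|---|
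| $10^{49}$ | 85 | 0.008 | 5 | $\le1.04$ |
| $10^{50}$ | 270 | 0.024 | $2\times10^2$ | $\le1.12$ |
| $10^{51}$ | 850 | 0.076 | $2\times10^7$ | $\le1.41$ |

In a quasi-circular binary, the tide also has the form (23), but its frequency $2\Omega$ rises with the orbital frequency $\Omega$. Each wave passes through resonance only once. The standard gain for such a sweep [22] is

$$\ln\cosh r=\frac{\pi s^2}{2\,d\Omega/dt}. \tag{30}$$

This agrees with Eq. (14), which assigns $\pi s^2dt/2$ to the band $d\Omega$ crossed in a time $dt$.

Consider an equal-mass binary of total mass $M$ and separation $d$, with stellar radius $R_\star$ and Love number $k_2$. Matching the induced quadrupole moment gives $\epsilon=k_2R_\star^5M/(2Id^3)$. We further have $s=2\epsilon\Omega$ and $d\Omega/dt=\frac{24}5\Omega^2(M/d)^{5/2}$ [23]. For $M=2.7M_\odot$, $R_\star=11.5$ km, and $k_2=0.1$, we find

$$\ln\cosh r\simeq0.04\,(30\ \mathrm{km}/d)^{7/2}.$$

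The energy gain thus stays below about two until the last orbits. Eccentric binaries behave differently because the free $f$-mode keeps a fixed frequency and pumps the same waves for many cycles.

#### 2. Resolution Requirements

Let $f$ be the mode frequency measured far from the star and $\alpha<1$ the redshift factor of the fluid element, so that $\omega=2\pi f/\alpha$. The resonance condition $\lambda=\omega/2$ selects a wavelength of at most

$$\ell=\frac{2\alpha v_A}{f}\simeq100\,\alpha\ \mathrm m\left(\frac{B}{10^{15}\,\mathrm G}\right)\left(\frac{w}{10^{15}\,\mathrm{g\,cm^{-3}}}\right)^{-1/2}\left(\frac{1.76\,\mathrm{kHz}}{f}\right). \tag{31}$$

For the nominal field of Ref. [8], this is less than one cell of the finest grid. The unstable waves cannot be represented there. Waves that span ten or more cells have $|\Delta|\ge0.45\,\omega$, and their gain during ringing is limited to the values in the last column of Table I. The small changes of the magnetic energy found in Ref. [8] are therefore consistent with our analysis, but they do not imply stability.

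Equation (31) also suggests a test. For a $10^{16}$ G field, ten cells per wavelength require a grid spacing of about $100\,\alpha$ m. After a strong encounter, such a simulation should show magnetic fluctuations at half the $f$-mode frequency, with wavelength $\ell$ along the axis and a growth rate close to Eq. (29).

#### 3. Dissipation and Saturation

A shear viscosity $\eta_s=w\nu$ adds $-\frac12\nu k_A^2(Z^++Z^-)$ to the equations for $Z^\pm$, where $k_A=\omega/(2v_A)$ is the resonant wavenumber for propagation along the field. For $\nu k_A^2\ll\omega$, the cross term is nonresonant, and the growth rate becomes $s-\nu k_A^2/2$. Instability then requires, in Gaussian units,

$$B>\left(\frac{\pi\eta_s\omega}{2\epsilon}\right)^{1/2}\simeq10^{13}\ \mathrm G\left(\frac{\eta_s}{10^{20}\,\mathrm{g\,cm^{-1}s^{-1}}}\right)^{1/2}\left(\frac{\epsilon}{0.02}\right)^{-1/2}. \tag{32}$$

The reference viscosity corresponds to a core temperature of about $10^8$ K [24]. Colder stars need stronger fields.

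The terms neglected in Eq. (11) describe, among other effects, the propagation of the waves across the star. Relative to the growth rate, they are of order $v_A/(sR_\star)$, which is about 0.03 for $B=10^{15}$ G and $E_f=10^{50}$ erg.

Our analysis does not determine the saturation amplitude. Waves with different phases interact, and even a single wave is expected to develop secondary instabilities, as the channel modes of the magneto-rotational instability do [25]. The gains in Table I refer to the resonant waves before this happens. They are not a prediction for the total magnetic energy of a realistic star.

## IV. Summary

We have studied whether close encounters destabilize the magnetic field inside eccentric BNS systems before the merger. For weak fields and short waves, ideal GRMHD reduces along each fluid worldline to Eq. (11), for any orbit and equation of state.

This system obeys the exact sum rule (14), by which the frequency-integrated logarithmic gain can only increase, and the two-sided bound (21). The $f$-mode left behind by an encounter drives Alfvén waves at half its frequency. Their growth rate equals the strain rate, about $\sqrt{E_f/I}$, which is the largest rate that Eq. (11) allows. Unfavorable phases of later impulsive encounters reduce the number of $e$-folds only logarithmically, Eq. (28).

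Close encounters thus trigger a magneto-hydrodynamic instability that is inefficient in quasi-circular inspirals. The null result of Ref. [8] holds at the scales resolved there, where the gain is bounded, whereas the instability operates below the grid spacing.

These results are limited to leading order in the short-wavelength expansion and to initially non-spinning stars made of a normal fluid. We have not included superconductivity or the elasticity of the crust. Whether the instability changes the seed field at merger or noticeably damps the $f$-mode depends on its saturation, which requires simulations that resolve the wavelength (31).
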